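\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theononumber}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}

\title{Matzat's conjecture via local differential Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

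\begin{document}

\begin{abstract}
We give a short proof that the absolute differential Galois group of $k(x)$ is a
free proalgebraic group on $|k|$ generators. Embedding problems are solved by
prescribing the local Galois groups at finitely many new singular points, using weak
approximation and the Riemann existence theorem for finite covers. Differential
equations are neither patched nor specialized, and one argument covers $k=\C$ and
every other algebraically closed field of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Differential Galois theory attaches a linear algebraic group to each linear
differential equation over a differential field $F$. As the equation varies, these
groups fit together into one proalgebraic group, the absolute differential Galois
group of $F$.

Let $k$ be an algebraically closed field of characteristic zero and let $F=k(x)$, with
derivation $d/dx$. Every linear algebraic group over $k$ is a quotient of the absolute
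differential Galois group of $F$. This solution of the inverse problem is due to
C.~and M.~Tretkoff for $k=\C$ (\cite{TT}) and was completed by J.~Hartmann in general
(\cite{Hart}). B.H.~Matzat conjectured the following much stronger statement, which
we prove as Theorem~\ref{result}.

\begin{theononumber}[Matzat's conjecture]
For every algebraically closed field $k$ of characteristic zero, the absolute
differential Galois group of $k(x)$ is free, as a proalgebraic group, on a set of
cardinality $|k|$.
\end{theononumber}

For $k$ of infinite transcendence degree over $\mathbb{Q}$, this is the main theorem
of A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer in \cite{BHHW}. They reduce to
split embedding problems, solve these over $k((t))(x)$ by patching compatible systems
of differential torsors, and descend the solutions to $k(x)$. They also need the
solution of embedding problems of finite type from \cite{BHHP}, and a separate
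treatment of countable fields from \cite{BHHWfree}. R.~Feng and M.~Wibmer
(\cite{FW}) obtained the remaining fields by adding a specialization theorem for
Picard-Vessiot rings. That theorem also underlies the recent work of J.~Bell and
M.~Wibmer on the regular singular analog of the conjecture (\cite{BW}).

The proof given here uses none of these results. It shares with the earlier proofs
Wibmer's group theoretic criterion for freeness (Theorem~\ref{wibmer}). Beyond that,
it relies on basic Picard-Vessiot theory, the structure theory of algebraic groups,
and three classical theorems: Riemann's existence theorem for finite covers, a lemma
of Borel and Serre, and the theorem of Steinberg and Springer on torsors over fields
of dimension one.

An embedding problem asks us to lift a Galois group $H$ to an extension $G$ of $H$ by
a group $N$. Lifting the differential equation is easy. The difficulty is to make the
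Galois group of the lifted equation contain $N$, and two facts take care of this:
\begin{itemize}
\item A connected algebraic group has finitely many subgroups, each a differential
Galois group over $k((t))$, that generate it however they are conjugated
(Proposition~\ref{jordan} and Lemma~\ref{local}).
\item An equation over $k((t))$ is determined up to gauge equivalence by finitely many
terms of its expansion (Lemma~\ref{determinacy}). By weak approximation, we can
therefore give the lifted equation these local Galois groups at new singular points.
\end{itemize}

The closest earlier work is that of W.~Cook, C.~Mitschi and M.~Singer on the
constructive inverse problem (\cite{CMS}). They prescribe local expansions of the
equivariant equations introduced in \cite{MS} and \cite{Hart}, and they force the
Galois group to be large by means of maximal tori, Weyl group elements and a regular
unipotent element. Their use of minuscule representations confines them to finite
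extensions of semisimple groups of types $A$, $C$, $D$, $E_6$ and $E_7$. We follow
their strategy, remove the restriction on the group, and apply it to the kernel of an
embedding problem. Coxeter elements and regular unipotent elements were used together
to control differential Galois groups by E.~Frenkel and B.~Gross (\cite[\S13]{FG};
see also \cite{KS}). Making solutions independent by means of new branch points is
familiar from the profinite case (\cite{Harb}, \cite{Pop}).

\medskip

{\bf Structure of the manuscript.} Section~\ref{sec:groups} contains the group
theory. Section~\ref{sec:dgt} describes morphisms out of the absolute differential
Galois group in terms of differential equations. In Section~\ref{sec:solve} we prove
the two local lemmas and solve embedding problems, and in Section~\ref{sec:matzat} we
deduce the theorem.

\section{Free proalgebraic groups and generating subgroups}\label{sec:groups}

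Throughout, $k$ is an algebraically closed field of characteristic zero. A
\emph{proalgebraic group} is an affine group scheme over $k$, and an \emph{algebraic
group} is one of finite type. Images are scheme theoretic, and an \emph{epimorphism}
is a morphism whose image is the whole target. We regard an algebraic group $G$ as a
group of matrices. Its identity component is $G^\circ$, its Lie algebra is $\fg$, and
$\fg(R)=\fg\otimes_kR$. Unless a ring is specified, elements of $G$ are $k$-points.

\subsection{Embedding problems}

A map from a set $X$ to the $k$-points of a proalgebraic group \emph{converges to $1$}
if in each algebraic quotient only finitely many elements of $X$ have non-trivial
image. The \emph{free proalgebraic group on $X$} is the target of the universal such
map.

The \emph{rank} of a proalgebraic group $G$ is $\dim_kk[G]$ if $G$ is not algebraic.
Non-trivial algebraic groups have rank $1$, and the trivial group has rank $0$. An
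\emph{embedding problem} for a proalgebraic group $\Gamma$ is a pair of epimorphisms
$\alpha\colon G\twoheadrightarrow H$ and $\beta\colon\Gamma\twoheadrightarrow H$ of
proalgebraic groups. It is \emph{admissible} if $\ker\alpha$ is algebraic and
$\rank H<\rank\Gamma$. A \emph{solution} is an epimorphism
$\phi\colon\Gamma\twoheadrightarrow G$ with $\alpha\phi=\beta$.

\begin{theo}[{Wibmer, \cite[Theorems 3.24 and 3.42]{Wib}}]\label{wibmer}
If $\rank\Gamma=|k|$ and every admissible embedding problem for $\Gamma$ has a
solution, then $\Gamma$ is free on a set of cardinality $|k|$.
\end{theo}

\subsection{Generation up to conjugacy}

By a theorem of Jordan, a proper subgroup of a finite group cannot meet every
conjugacy class. We need a substitute for connected groups, and begin with two
auxiliary facts.

\begin{theo}[{Borel--Serre, \cite[Lemme 5.11]{BS}}]\label{bs}
Every algebraic group has a finite subgroup that meets all of its connected
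components.
\end{theo}

\begin{rem}\label{conj}
Let $N$, $P$ and $M$ be subgroups of a group $G$ such that $G=NP$ and $P$ normalizes
$M$. If $M$ contains a $G$-conjugate of a subset $D$, then it contains an
$N$-conjugate of $D$. Indeed, $(np)^{-1}D(np)\subseteq M$ implies
$n^{-1}Dn\subseteq pMp^{-1}=M$.
\end{rem}

\begin{defi}
A subgroup of an algebraic group $N$ is \emph{elementary} if it is either $\exp(kX)$
for a nilpotent $X\in\fn$, or $T\langle n\rangle$ for a torus $T$ and an element $n$
of finite order that normalizes $T$.
\end{defi}

\begin{prop}\label{jordan}
Every connected algebraic group $N$ has elementary subgroups $D_1,\dots,D_r$ such
that no proper closed subgroup of $N$ contains a conjugate of each $D_i$.
\end{prop}

\begin{proof}
Suppose first that $N$ is reductive (compare \cite[Lemma~3.1]{CMS}). Fix a maximal
torus $T$ and a base of the root system $\Phi$. Let $w$ be a Coxeter element, the
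product of the simple reflections in some order. It fixes no non-zero vector in the
span of $\Phi$ (\cite[Ch.~V, \S6]{Bou}). By Theorem~\ref{bs} for the normalizer of
$T$, it has a representative $n$ of finite order. Let $e\in\fn$ be the sum of non-zero
root vectors, one for each simple root. This regular nilpotent element lies in only
one Borel subalgebra (\cite[\S5]{Kos}). A semisimple element of $N$ that centralizes
$e$ therefore lies in the corresponding Borel subgroup. It is killed by all simple
roots, so it is central in $N$.

Take $D_1=T\langle n\rangle$ and $D_2=\exp(ke)$, and let $M$ be a closed subgroup
containing a conjugate of each. After conjugating $M$ we have $D_1\subseteq M$, so
\[
\fm=\ft\oplus\bigoplus_{\rho\in\Psi}\fn_\rho
\]
for a $w$-stable subset $\Psi\subseteq\Phi$. The subgroup
$\bigcap_{\rho\in\Psi}\ker\rho$ of $T$ centralizes $\fm$, which contains a conjugate
of $e$. So this subgroup is central in $N$, and every root is trivial on it. This means
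that $\Phi\subseteq\mathbb{Z}\Psi$. Moreover, the $w$-orbit of any $\rho\in\Psi$ has
sum zero, so $-\rho$ is a sum of elements of $\Psi$. Thus every root can be written as
$\rho=\rho_1+\dots+\rho_l$ with all $\rho_j\in\Psi$.

We show by induction on $l$ that $\rho\in\Psi$. Since $(\rho,\rho)>0$, we have
$(\rho,\rho_j)>0$ for some $j$. Then either $\rho=\rho_j$ or $\rho-\rho_j$ is a root.
In the second case $\rho-\rho_j\in\Psi$ by induction, and
$\fn_\rho=[\fn_{\rho-\rho_j},\fn_{\rho_j}]\subseteq\fm$. Hence $\Psi=\Phi$ and $M=N$.

In general, choose a Levi decomposition $N=U\rtimes L$, with $U$ unipotent and $L$
reductive. Take the two subgroups just constructed for $L$, together with the groups
$\exp(kX_j)$ for a basis $(X_j)$ of $\fu$. A closed subgroup $M$ containing a
conjugate of each of them maps onto $L$, so $N=UM$. By Remark~\ref{conj}, $\fm$
contains a $U$-conjugate of each $X_j$. As $U$ acts trivially on $\fu/[\fu,\fu]$, the
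subalgebra $\fm\cap\fu$ maps onto this quotient. Since $\fu$ is nilpotent, it follows
that $\fu\subseteq\fm$, and so $M=N$.
\end{proof}

\section{Differential Galois theory}\label{sec:dgt}

\subsection{Picard-Vessiot rings and local Galois groups}

For a differential field $K$ with field of constants $k$, let $\R_K$ be the
Picard-Vessiot ring of the family of all linear differential equations over $K$. It is
an integral domain whose fraction field has constants $k$, and it contains an
algebraic closure $\bar K$. The \emph{absolute differential Galois group} $\Gamma_K$
assigns to a $k$-algebra $\Lambda$ the group of differential automorphisms of
$\R_K\otimes_k\Lambda$ over $K\otimes_k\Lambda$. Besides the Galois correspondence, we
use the following standard facts (\cite{AMT}, \cite[Chapter~1]{PS}).

\begin{itemize}
\item[(A)] Quotients $H$ of $\Gamma_K$ correspond to Picard-Vessiot subrings
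$R\subseteq\R_K$, and $\Gamma_K(k)\to H(k)$ is surjective. The scheme $\Spec R$ is a
right $H_K$-torsor. In particular $\dim_KR=\dim_kk[H]$, and $R$ is a finitely
generated $K$-algebra if $H$ is algebraic.

\item[(B)] Let $G$ be an algebraic group. If $Y\in G(\R_K)$, then
$Y'Y^{-1}\in\fg(\R_K)$, compatibly with morphisms of algebraic groups. Conversely, for
$A\in\fg(\bar K)$ the equation $Y'=AY$ has a solution $Y\in G(\R_K)$, unique up to
right multiplication by $G(k)$.
\end{itemize}
For the existence in (B), apply \cite[Proposition~1.31]{PS} and its proof over a
finite extension of $K$. A differential module over such an extension is also one
over $K$, so it is trivialized by $\R_K$.

From now on $F=k(x)$, $\R=\R_F$ and $\Gamma=\Gamma_F$. For $a\in k$ put
$\OO_a=k[[x-a]]$ and $F_a=k((x-a))$. By the uniqueness of Picard-Vessiot rings, we may
identify $\R$ with the $F$-subalgebra of $\R_{F_a}$ generated by the solutions of all
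linear differential equations over $F$. We fix such an identification for every $a$.
The elements of $\Gamma_{F_a}(k)$ preserve $\R$, and their restrictions form the
\emph{local group} $I_a\subseteq\Gamma(k)$. Its image in $\gal(\bar F/F)$ is an inertia
group above $a$. An equation without a pole at $a$ has a fundamental matrix that is
invertible over $\OO_a$. Therefore:
\begin{itemize}
\item[(C)] Each element of $\R$ lies in $\OO_a$ for all but finitely many $a\in k$.
\end{itemize}

We also need two classical theorems about $F$. The second applies because $F$ has
dimension at most one, by Tsen's theorem.

\begin{theo}[{Riemann existence, \cite[Exp.~XIII, Cor.~2.12]{SGA1}}]\label{ret}
Let $\Sigma\subseteq k$ be finite. The Galois group of the maximal algebraic extension
of $F$ unramified outside $\Sigma\cup\{\infty\}$ is a free profinite group on elements
$\sigma_a$, $a\in\Sigma$, where $\sigma_a$ generates an inertia group above $a$.
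\end{theo}

\begin{theo}[{Steinberg, Springer, \cite[Ch.~III, \S2.4]{Ser}}]\label{steinberg}
An epimorphism of algebraic groups induces a surjection on $H^1(F,-)$. For every
algebraic group $H$, the map $H^1(F,H)\to H^1(F,H/H^\circ)$ is bijective.
\end{theo}

\subsection{Equivariant equations}

The formalism of this subsection is adapted from \cite{MS} and \cite{Hart}.

\begin{defi}
A \emph{twist} for an algebraic group $G$ is a homomorphism
$c\colon\gal(\bar F/F)\to G(k)$ with open kernel. For a subspace $\fv\subseteq\fg$
that is stable under conjugation by $G$, we put
\[
\fv_c=\{A\in\fv(\bar F)\mid \sigma(A)=c(\sigma)^{-1}A\,c(\sigma)
\text{ for all }\sigma\in\gal(\bar F/F)\}.
\]
\end{defi}

Let $L_c$ be the fixed field of $\ker c$. By Galois descent for vector spaces,
\begin{equation}\label{descent}
\fv_c\otimes_FL_c=\fv(L_c).
\end{equation}
We call $c$ \emph{unramified at $a$} if $L_c\subseteq F_a$, which holds for all but
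finitely many $a$. Since $\gal(L_c/F)$ is a quotient of $\Gamma$, we can also view $c$
as a morphism $\Gamma\to G$.

\begin{lemma}\label{twist}
Let $G$ be an algebraic group.
\begin{enumerate}
\item If $c$ is a twist for $G$ and $Y\in G(\R)$ satisfies $Y'Y^{-1}\in\fg_c$, then
\[
\phi_{c,Y}(\gamma)=Y^{-1}c(\gamma)\gamma(Y)
\]
defines a morphism $\phi_{c,Y}\colon\Gamma\to G$.
\item Every epimorphism $\beta\colon\Gamma\twoheadrightarrow G$ is of this form.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $A=Y'Y^{-1}$ and $\phi=\phi_{c,Y}$, and let $\gamma,\delta\in\Gamma(\Lambda)$
for a $k$-algebra $\Lambda$. As $c(\gamma)\gamma(A)=Ac(\gamma)$, the matrix
$c(\gamma)\gamma(Y)$ solves the same equation as $Y$. So $\phi(\gamma)$ is constant,
that is, it lies in $G(\Lambda)$. Furthermore
$Y\phi(\gamma\delta)=c(\gamma)\gamma\big(Y\phi(\delta)\big)=Y\phi(\gamma)\phi(\delta)$.

(ii) Let $R\subseteq\R$ correspond to $\beta$, and let $X$ be the torsor $\Spec R$.
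The inclusion of $R$ is a point $q\in X(\R)$ with $\gamma(q)=q\beta(\gamma)$. Choose a
finite subgroup $E$ of $G$ that meets all components. By Theorem~\ref{steinberg}, the
map $H^1(F,E)\to H^1(F,G)=H^1(F,G/G^\circ)$ is surjective. Hence there are a point
$p\in X(\bar F)$ and a twist $c$ with $\sigma(p)=p\,c(\sigma)$ for all $\sigma$. Write
$q=pY$ with $Y\in G(\R)$. Then $pY\beta(\gamma)=\gamma(q)=p\,c(\gamma)\gamma(Y)$, so
\[
Y\beta(\gamma)=c(\gamma)\gamma(Y).
\]
It follows that $A=Y'Y^{-1}$ satisfies $\gamma(A)=c(\gamma)^{-1}Ac(\gamma)$. In
particular the entries of $A$ have finite orbits, so they lie in $\bar F$. Thus
$A\in\fg_c$ and $\beta=\phi_{c,Y}$.
\end{proof}

\section{Solving embedding problems via approximation}\label{sec:solve}

\subsection{Equations over formal Laurent series}

In this subsection $K=k((t))$ with derivation $d/dt$, and $N$ is a connected algebraic
group. The first lemma is a variant of the solution of the inverse problem over $K$;
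see \cite[Theorem~11.2]{PS} and \cite[Section~3]{CMS}.

\begin{lemma}\label{local}
For every elementary subgroup $D$ of $N$ there is a $Y\in N(\R_K)$ such that
\[
\{Y^{-1}\gamma(Y)\mid\gamma\in\Gamma_K(k)\}=D
\qquad\text{and}\qquad Y'Y^{-1}\in\fn(K).
\]
\end{lemma}

\begin{proof}
The first condition implies the second, as it makes $Y'Y^{-1}$ invariant under
$\Gamma_K(k)$.

If $D=\exp(kX)$, choose $\ell\in\R_K$ with $\ell'=1/t$. Since $\ell\notin K$, the
differences $\gamma(\ell)-\ell$ form a non-zero closed subgroup of $\mathbb{G}_a$,
hence all of $k$. So we can take $Y=\exp(\ell X)$.

Now let $D=T\langle n\rangle$, where $n$ has order $h$. Put $s=t^{1/h}$ and let $\zeta$
be a primitive $h$-th root of unity. The semisimple element $n$ lies in some torus of
the connected group $N$, so $n=\lambda(\zeta)$ for a morphism
$\lambda\colon\mathbb{G}_m\to N$. Choose a basis $(X_i)$ of $\ft$ consisting of
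eigenvectors for $n$, and distinct integers $m_i>h$ with
$nX_in^{-1}=\zeta^{-m_i}X_i$. Set
\[
Q=\sum_i s^{-m_i}X_i,\qquad Y=\lambda(s)^{-1}V,
\]
where $V\in T(\R_K)$ is a solution of $V'=QV$.

If $\gamma(s)=\zeta^js$, then $\gamma(Q)=n^jQn^{-j}$. By (B) we have
$\gamma(V)=n^jVn^{-j}\tau_\gamma$ for some $\tau_\gamma\in T(k)$, and therefore
$Y^{-1}\gamma(Y)=n^{-j}\tau_\gamma$. These elements form a group, and every $j$
occurs. So it remains to show that the $\tau_\gamma$ with $\gamma(s)=s$ exhaust $T$.
They form a closed subgroup of $T$, the Galois group of $V'=QV$ over $k((s))$. Let
$\chi$ be a character of $T$ that is trivial on this subgroup. Then $f=\chi(V)$ lies in
$k((s))^\times$, and
\[
f'/f=\sum_i d\chi(X_i)\,s^{-m_i}.
\]
The left side has a pole of order at most $h$ in $s$. Hence $d\chi(X_i)=0$ for all
$i$, and $\chi$ is trivial.
\end{proof}

For $g\in N(K)$ and $C\in\fn(K)$, the \emph{gauge transform} is
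$g[C]=g'g^{-1}+gCg^{-1}\in\fn(K)$. If $V'=CV$, then $(gV)'=g[C]\,gV$. We write $v$ for
the least $t$-adic valuation of the entries of a matrix. Results like the next one go
back to \cite{BV}; see \cite[Proposition~5.6]{Fer} for a version with $g\in N(\bar K)$.
We prove it by Newton's method.

\begin{lemma}\label{determinacy}
Let $B\in\fn(K)$. If $C\in\fn(K)$ and $v(C-B)$ is sufficiently large, then $g[C]=B$
for some $g\in N(K)$.
\end{lemma}

\begin{proof}
Consider the operator $\nabla X=X'+[X,B]$ on $\fn(K)$. We claim that there is an
integer $d$ such that, whenever $v(u)$ is large, the equation $\nabla X=u$ has a
solution with $v(X)\ge v(u)-d$.

The claim can be checked in the coordinates given by any $K$-basis of $\fn(K)$. By the
cyclic vector lemma (\cite[Section~2.1]{PS}), we may thus assume that the equation
reads
\[
y_j'-y_{j+1}=u_j\quad(1\le j<l),\qquad y_l'+p_1y_1+\dots+p_ly_l=u_l,
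\]
with $p_j\in K$. Eliminating $y_2,\dots,y_l$ leaves a scalar equation
$\mathcal{L}y_1=f$. Here $\mathcal{L}$ is a fixed non-zero differential operator, and
$f$ is a fixed $K$-linear combination of the $u_j$ and their derivatives. There are an
integer $\mu$ and a non-zero polynomial $\theta$, the indicial polynomial, with
$\mathcal{L}(t^m)\equiv\theta(m)t^{m+\mu}\pmod{t^{m+\mu+1}}$ for all $m$. So
$\mathcal{L}$ maps $t^mk[[t]]$ onto $t^{m+\mu}k[[t]]$ once $m$ exceeds all integer
roots of $\theta$. This proves the claim.

Enlarge $d$ so that $d\ge1$ and $v(B)\ge-d$. Suppose that $m=v(C-B)$ is large enough
for the claim to apply, and that $m>3d$. Solve $\nabla X=B-C$ with $v(X)\ge m-d$. Then
$g_1=\exp X$ lies in $N(k[[t]])$, and
\[
g_1[C]\equiv C+X'+[X,B]=B\pmod{t^{2m-3d}}.
\]
Since $2m-3d>m$, we can repeat this step with $g_1[C]$ in place of $C$, and so on. The
resulting elements $g_1,g_2,\dots$ tend to $1$, and the products $g_j\cdots g_1$
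converge to some $g\in N(k[[t]])$ with $g[C]=B$.
\end{proof}

\subsection{Solutions with prescribed local groups}

\begin{theo}\label{solve}
Let $\alpha\colon G\twoheadrightarrow H$ be an epimorphism of algebraic groups with
kernel $N$, and let $\beta\colon\Gamma\twoheadrightarrow H$ be an epimorphism. Let
$\Delta\subseteq\ker\beta$ be a closed normal subgroup of $\Gamma$ such that the set
$S=\{a\in k\mid I_a\subseteq\Delta(k)\}$ is infinite. Then there is a morphism
$\phi\colon\Gamma\to G$ with $\alpha\phi=\beta$ and $\phi(\Delta)=N$.
\end{theo}

\begin{proof}
By Lemma~\ref{twist} we have $\beta=\phi_{\bar c,Z}$ for a twist $\bar c$ and some
$Z\in H(\R)$. We first lift $\bar c$ and then $Z$.

\smallskip
\emph{Step 1: Lifting the twist.} Let $\bar E$ be the image of $\bar c$, and let $E$ be
a finite subgroup of $\alpha^{-1}(\bar E)$ that meets all of its components. Then
$\alpha(E)=\bar E$, and $E\cap N$ meets all components of $N$. Using (C), choose
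distinct points $b_\nu\in S$, indexed by $\nu\in E\cap N$, such that $\bar c$ is
unramified at $b_\nu$ and $Z\in H(\OO_{b_\nu})$. Let $\Sigma$ consist of these points
and the points of $k$ where $\bar c$ ramifies. By Theorem~\ref{ret}, we can define a
twist $c$ with values in $E$ by sending $\sigma_{b_\nu}$ to $\nu$ and every other
$\sigma_a$ to a lift of $\bar c(\sigma_a)$. Then $\alpha c=\bar c$, and $c(I_{b_\nu})$
contains a conjugate of $\nu$.

\smallskip
\emph{Step 2: Lifting the equation.} By \eqref{descent}, the sequence
$0\to\fn_c\to\fg_c\to\fh_{\bar c}\to0$ is exact. Lift $Z'Z^{-1}$ to some $A\in\fg_c$,
and choose $W\in G(\R)$ with $W'=AW$.

Let $D_1,\dots,D_r\subseteq N^\circ$ be as in Proposition~\ref{jordan}. Choose distinct
points $a_1,\dots,a_r\in S$ such that $c$ is unramified at $a_i$ and
$W\in G(F_{a_i})$. Apply Lemma~\ref{local} to $D_i$, with $t=x-a_i$, to obtain
$Y_i\in N^\circ(\R_{F_{a_i}})$ and $B_i=Y_i'Y_i^{-1}\in\fn(F_{a_i})$.

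By \eqref{descent} we have $\fn_c\otimes_FF_{a_i}=\fn(F_{a_i})$. As $F$ is dense in
$\prod_iF_{a_i}$, it follows that $\fn_c$ is dense in $\prod_i\fn(F_{a_i})$. Choose
$C\in\fn_c$ so close to $WB_iW^{-1}\in\fn(F_{a_i})$, for every $i$, that
Lemma~\ref{determinacy} yields $g_i\in N^\circ(F_{a_i})$ with
\begin{equation}\label{gauge}
g_i[W^{-1}CW]=B_i.
\end{equation}
Let $Y\in G(\R)$ be a solution of $Y'=(A+C)Y$. Then $\alpha(Y)$ and $Z$ solve the same
equation. After multiplying $Y$ on the right by an element of $G(k)$, we therefore have
$\alpha(Y)=Z$. So $\phi=\phi_{c,Y}$ satisfies $\alpha\phi=\beta$.

\smallskip
\emph{Step 3: The images of the local groups.} The matrix $V=W^{-1}Y$ satisfies
$V'=(W^{-1}CW)V$. By \eqref{gauge} and (B), we get $g_iW^{-1}Y=Y_iu_i$ for some
$u_i\in G(k)$. Every $\gamma\in\Gamma_{F_{a_i}}(k)$ fixes $g_i$ and $W$ and has
$c(\gamma)=1$, so $\phi(\gamma)=u_i^{-1}Y_i^{-1}\gamma(Y_i)u_i$. Hence
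\begin{equation}\label{ata}
\phi(I_{a_i})=u_i^{-1}D_iu_i.
\end{equation}

Next let $b=b_\nu$, and let $\pi\colon G\to G/N^\circ$ be the quotient map. As $\alpha$
is smooth and surjective, Hensel's lemma lifts $Z$ to some $\tilde Z\in G(\OO_b)$. Then
$\pi(\tilde Z^{-1}Y)$ is a point of the finite group $N/N^\circ$ with values in an
integral domain, so it is a $k$-point. Thus $I_b$ fixes $\pi(Y)$, and
\[
\pi\phi(\gamma)=\pi(Y)^{-1}\,\pi c(\gamma)\,\pi(Y)\qquad\text{for }\gamma\in I_b.
\]
By the Nullstellensatz, $k$-points that are conjugate over $\R$ are conjugate over $k$.
With Step~1 this shows that
\begin{equation}\label{atb}
\phi(I_{b_\nu})N^\circ\text{ contains a $G$-conjugate of }\nu.
\end{equation}

\smallskip
\emph{Step 4: The image of $\Delta$.} Put $M=\phi(\Delta)$ and $P=\phi(\Gamma)$. Then
$M\subseteq N$, the group $P$ normalizes $M$, and $G=NP$. Moreover, $M$ contains
$\phi(I_a)$ for all $a\in S$. By \eqref{atb} and Remark~\ref{conj}, the subgroup
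$MN^\circ/N^\circ$ meets every conjugacy class of $N/N^\circ$. Jordan's theorem gives
$N=N^\circ M$, and hence $G=N^\circ P$. Now \eqref{ata} and Remark~\ref{conj} show that
$M\cap N^\circ$ contains an $N^\circ$-conjugate of each $D_i$. So $N^\circ\subseteq M$
by Proposition~\ref{jordan}, and $M=N$.
\end{proof}

\section{Matzat's conjecture}\label{sec:matzat}

It remains to observe that an admissible embedding problem leaves infinitely many
points available as new singular points.

\begin{theo}\label{result}
For every algebraically closed field $k$ of characteristic zero, the absolute
differential Galois group $\Gamma$ of $k(x)$ is free, as a proalgebraic group, on a set
of cardinality $|k|$.
\end{theo}

\begin{proof}
We verify the hypotheses of Theorem~\ref{wibmer}. There are only $|k|$ linear
differential equations over $F$, and the elements $\sqrt{x-a}\in\R$, $a\in k$, are
linearly independent over $F$. So $\dim_F\R=|k|$. The group $\Gamma$ is not algebraic,
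since it has arbitrarily large finite quotients. Hence $\rank\Gamma=|k|$ by (A).

Let $\alpha\colon G\twoheadrightarrow H$, $\beta\colon\Gamma\twoheadrightarrow H$ be an
admissible embedding problem, and put $N=\ker\alpha$ and $\Delta=\ker\beta$. By (A), the
Picard-Vessiot ring $R$ corresponding to $\beta$ is generated over $F$ by fewer than
$|k|$ elements. A union of fewer than $|k|$ finite sets has cardinality less than
$|k|$, so (C) shows that $R\subseteq F_a$ for infinitely many $a$. For these $a$ we have
$I_a\subseteq\Delta(k)$.

The algebra $k[N]$ is finitely generated, and $k[G]$ is the directed union of its
finitely generated Hopf subalgebras. Hence $G$ has an algebraic quotient $G_0$ into
which $N$ embeds. Then $H_0=G_0/N$ is a quotient of $H$. The natural map
$G\to G_0\times_{H_0}H$ is a morphism of extensions of $H$ by $N$, so it is an
isomorphism. By Theorem~\ref{solve}, the composite $\Gamma\to H\to H_0$ lifts to a
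morphism $\phi_0\colon\Gamma\to G_0$ with $\phi_0(\Delta)=N$. Now
\[
\phi=(\phi_0,\beta)\colon\Gamma\longrightarrow G_0\times_{H_0}H=G
\]
satisfies $\alpha\phi=\beta$ and $\phi(\Delta)=N$. Its image contains $N$ and maps onto
$H$, so $\phi$ is a solution.
\end{proof}

\begin{rem}
The case of $k(x)$ implies Matzat's conjecture for every one-variable function field
over $k$ with a non-zero $k$-derivation (\cite{WibSub}). Theorem~\ref{result} also
implies Douady's theorem that $\gal(\bar F/F)$ is a free profinite group (see
\cite{BHHW}). Our argument is not an independent proof of the latter, because it uses
Theorem~\ref{ret}.
\end{rem}

\end{document}
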